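# Entropy densities of coupled map lattices from windows of logarithmic width

Claude

*Autonomous unpublished manuscript*

**Abstract.** Olbrich, Hegger and Kantz bounded the entropy density of a coupled map lattice from above by the conditional entropy of a space-time pyramid. We prove that their estimate converges to the entropy density itself if the width of the pyramid is large compared with $|\ln\epsilon|$, where $\epsilon$ is the resolution. Its depth may grow arbitrarily slowly. This holds for every space-time invariant measure of a $C^{1+\alpha}$ lattice, at any coupling and in any dimension, and under a mild condition for piecewise smooth lattices. Two time slices already give an estimate with an explicit bound on its bias. A solvable example shows that the condition on the width is sharp.

---

A chaotic medium produces information at a rate proportional to its volume. One would like to obtain the constant of proportionality, the entropy density, from data alone. An observer, however, sees only a window of width $n$ and duration $m$, at a resolution $\epsilon$. The definition of entropy asks for $n,m\to\infty$ before $\epsilon\to0$. Time series analysis proceeds in the opposite order: it fixes the window and looks for a plateau at small $\epsilon$ [1,2].

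For coupled map lattices (CMLs), Olbrich, Hegger and Kantz [3] found a window adapted to the local coupling, the pyramid. They showed that its conditional entropy is an upper bound for the entropy density, and left open whether the bound becomes sharp. Scaling arguments and numerical work suggest that the unobserved surroundings affect a subsystem to a depth of order $|\ln\epsilon|$ [4,5]. The closest rigorous results we know concern a single map and orbit segments of length proportional to $|\ln\epsilon|$. For hyperbolic measures, the information in a typical segment is its length times the entropy, plus $|\ln\epsilon|$ times the dimension, plus $o(|\ln\epsilon|)$ [6–9]. This error is too large to determine a plateau at fixed $m$, and the proofs rely on a finite Lyapunov spectrum.

Here we show when the local estimate is exact. We first prove that a memory of order $|\ln\epsilon|$ suffices, by comparing observations whose precision decays in time at different rates. We then remove the dependence of the memory on $\epsilon$. For this we keep fine information only about perturbations which will not die out, and reverse the direction of prediction. No hyperbolicity, invertibility or ergodicity is assumed. The first step uses the linearized orbit operator and its determinant, which also control small-scale entropy in the work of Luo and Yang and of Tang and Li [10].

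We study CMLs of the form
$$x_i(j+1)=f_{b_i(j)}\big((x_{i'}(j))_{|i'-i|_\infty\le1}\big),\qquad x_i(j)\in[0,1]^q, \tag{1}$$
with position $i\in\mathbb Z^d$ and time $j$. Each of the finitely many branches $f_b$ is defined on the whole Euclidean space and has a bounded, $\alpha$-Hölder derivative, $0<\alpha\le1$. The integer label $b_i(j)$ is a Borel function of the same arguments. A longer finite range only changes the thickness of the boundary layers below.

Fix a probability measure invariant under the dynamics and under translations. We regard it as a stationary law on histories, $j\in\mathbb Z$, and denote averages by $\langle\cdot\rangle$. Our only assumption on it is
$$\Pr\{\text{the argument in (1) is within }\epsilon\text{ of a point with another label}\}=O(|\ln\epsilon|^{-2}). \tag{2}$$
For smooth lattices this condition is empty. For the tent map lattices of [3] it asks that $\Pr\{|x_0(0)-\frac12|\le\epsilon\}=O(|\ln\epsilon|^{-2})$.

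Let $B$ be a cube of side $n$. The cube $B_j$ is obtained by removing $j$ boundary layers, or by adding $|j|$ layers if $j<0$. Cover $[0,1]^q$ by a grid of mesh $\epsilon=e^{-t}$, and let $X_j(B)$ list the cells of $x_i(j)$, $i\in B$. We write $X_j^t(B)$ when several meshes occur. The entropy density $\eta$ is the limit, as $\epsilon\to0$, of the entropy per space-time point of this field of cells. It is the Kolmogorov–Sinai (KS) entropy of the space-time shifts [12].

In [3] the density is introduced through finite rings. We use the infinite lattice because local data do not determine the entropy of a ring. For example, take uncoupled tent maps on a ring of $2k$ sites, with uniform values which are either all independent or independent subject to $x_{i+k}=x_i$. The two systems agree on $k$ consecutive sites, but their entropies differ by a factor of two.

The pyramid entropy and its two-slice counterpart are
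$$h_p(m,n,\epsilon)=H\big(X_0(B)\mid X_{-1}(B_{-1}),\dots,X_{-m}(B_{-m})\big),$$
$$g(M,n,\epsilon)=H\big(X_M(B)\mid X_0(B)\big).$$
We consider them in the limit
$$t=|\ln\epsilon|\to\infty,\qquad n/t\to\infty . \tag{3}$$

To express the bias, let $J$ be the Jacobian of $x(M)|_{B_M}$ with respect to $x(0)|_B$. Jacobians are always taken at fixed labels. Put
$$\lambda_M=\lim_{n\to\infty}\frac{\langle\ln\det(1+JJ^*)\rangle}{2|B_M|},\qquad \Lambda=\lim_{M\to\infty}\frac{\lambda_M}{M}. \tag{4}$$
Both limits exist and are infima, by subadditivity. In space this follows from Fischer's inequality, which bounds the determinant of a positive matrix by the product of those of its diagonal blocks [13]. In time it follows from $\det(1+JJ^*)=\sum_k\|\wedge^kJ\|_{HS}^2$. The number $\Lambda$ is the sum of the positive Lyapunov exponents per site.

For the pyramid we also need that the measure does not concentrate on the walls of the grid:
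$$\lim_{\theta\to0}\limsup_{\epsilon\to0}\Pr\{x_0(0)\text{ is within }\theta\epsilon\text{ of a wall}\}=0. \tag{5}$$
If the one-site distribution has a density, this holds for all grids. For any other measure it can be arranged by shifting the grids. Indeed, by the Hardy–Littlewood maximal inequality, all but a fraction $O(1/k)$ of the offsets make this probability at most $k\theta$ for every $\theta$.

**Theorem.** *Assume (1) and (2), and take the limit (3).*

*(a) For every fixed $M$ and arbitrary grids,*
$$\eta-o(1)\le\frac{g(M,n,\epsilon)}{M|B|}\le\eta+\Big(\frac{\lambda_M}{M}-\Lambda\Big)+\frac cM+o(1), \tag{6}$$
*where $c$ depends only on $q$.*

*(b) If the grids satisfy (5), and $m\to\infty$ however slowly, then*
$$h_p(m,n,\epsilon)/|B|\to\eta . \tag{7}$$

The case $d=0$, where $B_j=B$ is one site and all boundary terms vanish, is included. There (b) says that the limits $m\to\infty$ and $\epsilon\to0$ in the KS entropy can be taken in any order, for every invariant measure of a $C^{1+\alpha}$ map.

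The lower bounds follow as in [3]. Tile the time slices of a large space-time box by copies of $B$, apply the chain rule in time, and drop conditions. Then $h_p/|B|$ is at least the entropy per point of the field of cells, which tends to $\eta$. Using every $M$th slice gives $g/|B|\ge M\eta-o(1)$, because a subgroup of index $M$ has entropy $M\eta$ [12].

For the upper bounds, $c$ denotes constants depending only on $q$, and $C$ constants depending on the system. Fix $\kappa\ge1$ such that $e^\kappa$ bounds the one-step Jacobians in both the maximum norm and the Euclidean norm.

We need two elementary facts. By (2) and Fano's inequality, a label whose arguments are known to accuracy $e^{-t/2}$ has conditional entropy $O(t^{-2}\ln t)$. Also, if $B'=B$ or $B'=B\setminus B_L$, then
$$H\big(X_1(B'),\dots,X_k(B')\mid X_0(B')\big)\le Ck\,(|B'|+tn^{d-1}). \tag{8}$$
This holds because, in each step, an interior site can reach a bounded number of cells and a boundary site at most $e^{Ct}$ cells.

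Our first goal is the following estimate. *If $L$ is a multiple of $M$ and $L/t$ tends to a positive constant, then*
$$H\big(X_0(B)\mid X_M(B),X_{2M}(B),\dots,X_L(B)\big)\le|B|\,(M\eta+c+o(1)). \tag{9}$$

To prove it we replace the grid by Gaussian noise. Let $\xi(j)=(x_i(j),b_i(j))_{i\in B}$. A *profile* is a finitely supported sequence of heights $p_j\ge0$. It defines observations
$$Y_j=(e^{2p_j}-1)^{1/2}\,\xi(j)+\nu_j,$$
where the $\nu_j$ are independent standard Gaussian vectors. Let $I(p)$ be the mutual information between $\xi$ and $Y$, divided by $|B|$. It increases with $p$.

The derivative of mutual information with respect to the signal-to-noise ratio is half the minimal mean square error [11]. We apply this to slice $j$, conditionally on the other observations. For $p_j>0$ it gives
$$\frac{\partial I}{\partial p_j}=\rho_j(p):=\frac{e^{2p_j}}{|B|}\Big\langle\big|\xi(j)-\langle\xi(j)\mid Y\rangle\big|^2\Big\rangle\le C. \tag{10}$$
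We put $\rho_j=0$ when $p_j=0$. Raising the other heights can only decrease $\rho_j$.

Let $v$ be a bounded random vector with $k$ components and integer part $[v]$. Then
$$I(v;v+\nu)\le H([v])+k/2,\qquad H([v])\le I(v;v+\nu)+H([v]-[v+\nu]),$$
and the last term is at most $ck$. Thus Gaussian observation at height $t\ge1$ agrees with recording cells and labels, up to $c$ per space-time point. Shifting the grid, or changing $t$ by at most one, has a cost of the same size.

Write $I_k(t)$ for the information of the profile with height $t$ on $k$ consecutive slices. We have
$$I_k(t)-I_1(t)\le Ck,\qquad I_k(\tau)\le k(\eta+o(1))\quad(\tau\text{ fixed},\ k\to\infty). \tag{11}$$
The first bound follows from (8). For the second, first reveal the labels and the cells of a fixed mesh $e^{-t'}$, at a cost of at most $\eta+o(1)$ per point. The remaining information is at most $qe^{2(\tau-t')}$ per point, and $t'$ is arbitrary.

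Now consider the *ramp* of slope $u>0$, given by $p_j=(t-uj)^+$ for $j\ge0$ and $p_j=0$ for $j<0$. We shall show that the sum of its $\rho_j$ is bounded and is concentrated at the two ends. Fix a threshold $\tau\ge1$ and let $R=\lfloor(t-\tau)/u\rfloor$, so that $p_j\ge\tau$ exactly for $0\le j\le R$.

Let $A_j$ be the Jacobian of $x(j+1)|_{B_1}$ with respect to $x(j)|_B$. For vectors $z_0,\dots,z_R$ on $B$ define
$$(Dz)_j=z_j|_{B_1}-e^{p_j-p_{j-1}}A_{j-1}z_{j-1},\qquad 1\le j\le R,$$
$$T=DD^*,\qquad \Psi_R(u)=\frac{\langle\ln\det T\rangle}{2|B_1|}.$$
One maximal minor of $D$ is triangular with unit diagonal, so $\det T\ge1$.

The matrix $T$ is the Gram matrix of a stationary family of rows. By Fischer's inequality, $\langle\ln\det T\rangle$ is subadditive in space and time. Hence $\Psi_R(u)/R$ converges to its infimum $\varphi(u)$ as $R,n\to\infty$. The increments $\Psi_R-\Psi_{R-1}$ are mean logarithmic determinants of Schur complements, and by stationarity they decrease with $R$. Therefore
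$$\Psi_R(u)-\Psi_{R-S}(u)\ge S\varphi(u)\qquad(1\le S\le R). \tag{12}$$

Let $\Pi$ be the orthogonal projection onto $\ker D$. Let $\pi_j$ be the mean trace of its block on slice $j$, divided by $|B_1|$. Put $\omega=q|B\setminus B_1|/|B_1|$, so that $R\omega\to0$ by (3). Counting dimensions gives $\sum_j\pi_j=q+o(1)$.

By the Cauchy–Binet formula, $\det T$ is a nonnegative combination of exponentials of linear functions of $p$. So $\Psi_R$, regarded as a function of all the heights, is convex. Differentiating the determinant gives $\partial\Psi_R/\partial p_j=\pi_j-\omega$ for $j\ge1$. In particular $\varphi$ is convex. At each of its points of differentiability,
$$\sum_{j\le R}\frac jR\,\pi_j=-\frac{\Psi_R'(u)}R+o(1)\to-\varphi'(u).$$

Next, increase the slope to $u+v$ on the last $S$ steps. By convexity, the new value of $\Psi_R$ is at least $\Psi_R(u)-vS\sum_{j>R-S}\pi_j$. By Fischer's inequality and (12), it is at most $\Psi_R(u)-S\varphi(u)+\Psi_S(u+v)$. Thus
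$$\sum_{j>R-S}\pi_j\ge\frac{\varphi(u)-\Psi_S(u+v)/S}{v}.$$
We subtract this from the previous limit and let $S\to\infty$, then $v\to0$. For almost every $u$ we obtain
$$\lim_{S\to\infty}\limsup\sum_{j\le R-S}\frac jR\,\pi_j=0. \tag{13}$$
Here and below, an unmarked $\limsup$ refers to (3).

To transfer this to the nonlinear system, let $V$ be multiplication by $e^{-\alpha(t-uj)}$ on the rows at time $j$, and put
$$\beta=\langle\operatorname{tr}V(V+T)^{-1}\rangle/|B_1| .$$
We claim that for all weights $\chi_j\in[0,1]$,
$$\sum_{j=0}^R\chi_j\rho_j\le C\Big(\sum_{j=0}^R\chi_j\pi_j+\beta+\sum_{j=0}^Re^{-\alpha p_j}\Big), \tag{14}$$
with $C$ independent of $u$ and $\tau$.

It suffices to exhibit one estimator with this error. For $0\le j\le R$, the observation $Y_j$ is at least as informative as the two independent observations
$$\xi'(j)=\xi(j)+2e^{-p_j}\nu_j',\qquad \xi''(j)=\xi(j)+2e^{-p_j}\nu_j''.$$
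Estimate the labels by rounding $\xi'$ to the nearest label. The error probability is at most $2\exp(-e^{2p_j}/32)$, so the labels contribute only to the last sum in (14).

Let $\hat D$ be the operator $D$ evaluated at $x'$ and the estimated labels. Put $z_j=e^{p_j}(x(j)-x'(j))$. Taylor expansion of (1) about $x'$ gives $\hat Dz=a+\zeta$, where $a$ is a function of $\xi'$. Each component of $\zeta_j$ has mean square at most $Ce^{-2\alpha p_j}$, including the contribution of wrong labels. The same bound holds for the boundedly many nonzero entries in each row of $\hat D-D$ at time $j$. With $E=V^{-1/2}(\hat D-D)$ we get
$$\langle|V^{-1/2}\zeta|^2\rangle+\langle\|E\|_{HS}^2\rangle\le C|B|\sum_{j=0}^Re^{-\alpha p_j}. \tag{15}$$

The second observation supplies $z+2\nu''$. Let $\hat z$ minimize $|\hat z-z-2\nu''|^2+|V^{-1/2}(\hat D\hat z-a)|^2$. Then
$$\hat z-z=\hat K(2\nu''-\hat D^*V^{-1}\zeta),\qquad \hat K=(1+\hat D^*V^{-1}\hat D)^{-1}.$$
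Here $\nu''$ is independent of $(\hat D,\zeta)$, and we have $\hat K^2\le\hat K$ and $\|\hat K\hat D^*V^{-1/2}\|\le1$. Hence
$$\sum_j\chi_j\langle|\hat z_j-z_j|^2\rangle\le4\langle\operatorname{tr}\chi\hat K\rangle+\langle|V^{-1/2}\zeta|^2\rangle .$$

Let $K=(1+D^*V^{-1}D)^{-1}$. Inverting the inequality $K^{-1}\le2(\hat K^{-1}+E^*E)$ gives $\hat K\le2K+\hat KE^*E\hat K$. Moreover $K-\Pi$ is nonnegative and has trace $\operatorname{tr}V(V+T)^{-1}$. Therefore
$$\operatorname{tr}\chi\hat K\le2\operatorname{tr}\chi\Pi+2\operatorname{tr}V(V+T)^{-1}+\|E\|_{HS}^2 .$$
Together with (15), this proves (14).

The term $\beta$ is small because multiplying $V$ by $e^{\alpha uS}$ is the same as translating it by $S$ time steps. Continue $T$ to all times with slope $u$, and let $\Gamma[k,l]$ denote $\langle\ln\det(T+V)\rangle$ on the rows with times $k,\dots,l$. The function $\theta\mapsto\ln\det(T+e^\theta V)$ is convex. Using this, stationarity and Fischer's inequality, we find
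$$\begin{aligned}\alpha uS|B_1|\,\beta&\le\Gamma[S+1,R+S]-\Gamma[1,R]\\&\le\Gamma[R+1,R+S]-\big(\Gamma[1,R]-\Gamma[S+1,R]\big).\end{aligned}$$
Schur complements are monotone in the matrix, so by (12) the bracket is at least $2|B_1|S\varphi(u)$. On $S$ consecutive times $\|T^{-1}\|\le C^S$, since the equations $Dz=w$ can be solved forward from zero. On the times $R+1,\dots,R+S$ we have $V\le e^{\alpha(uS-\tau)}$. It follows that
$$\beta\le\frac2{\alpha u}\Big(\frac{\Psi_S(u)}S-\varphi(u)\Big)+C(u,S)\,e^{-\alpha\tau}, \tag{16}$$
with $C(u,S)$ locally bounded in $u>0$.

The last sum in (14) is at most $e^{-\alpha\tau}/(1-e^{-\alpha u})$. Taking $S=\tau=1$ in (16), and using (10) below the threshold, we see that $\sum_j\rho_j$ is bounded uniformly for $u$ in compact subsets of $(0,\infty)$. Taking first $S$ and then $\tau$ large makes $\beta$ small. Hence (13) and (14) give
$$\limsup_{\tau\to\infty}\,\limsup\sum_{j\le R}\rho_j\le C\qquad\text{for every }u, \tag{17}$$
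$$\lim_{S\to\infty}\limsup_{\tau\to\infty}\,\limsup\sum_{j\le R-S}\frac jR\,\rho_j=0\qquad\text{for almost every }u. \tag{18}$$
The constant in (17) does not depend on $u$.

We can now prove (9). Denote the ramp by $p^u$, and let $\bar p^u$ be the same ramp preceded by $L$ slices of height $t$. Set
$$\Delta(u,t)=I(\bar p^u)-I(p^u),\qquad\Delta(\infty,t)=I_{L+1}(t)-I_1(t).$$
We want to bound $\Delta(\infty,t)$. Fix a small $\delta>0$. We treat steep, intermediate and shallow slopes in turn, keeping $L$ and $B$ fixed whenever $t$ is varied.

For steep slopes, monotonicity of $I$ and (11) give
$$\Delta(\infty,t)\le\Delta(1/\delta,t)+C(\delta t+1). \tag{19}$$

For intermediate slopes, (10) gives
$$\partial_u\Delta=\sum_{j\ge1}j\,[\rho_j(p^u)-\rho_j(\bar p^u)],$$
a sum of nonnegative terms. By (18), the terms with $j\le R-S$ contribute an arbitrarily small multiple of $t$. The remaining terms are boundedly many and have heights below $\tau+uS$.

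To handle them, consider estimating $\xi_0(0)$ from observations of heights $(y-uj)^+$ at the sites $|i|_\infty\le k$ and times $j\ge-k$. Let $e_k(y)$ be the minimal mean square error. It is bounded and decreases to a limit $e_\infty(y)$ as $k\to\infty$. For the ramp $p^u$, the error on one of the remaining slices is at most $e_k(p_j)$, except at a vanishing fraction of the sites. For $\bar p^u$ it is at least $e_\infty(p_j)$, because $\bar p^u_j\le(t-uj)^+$ for all $j$.

After averaging the top height over $[t,t+1]$, these terms therefore contribute at most
$$C(u,S,\tau)\,t\,\Big(\int_0^{\tau+uS}\big(e_k(y)-e_\infty(y)\big)\,dy+o(1)\Big).$$
The integral vanishes as $k\to\infty$. So the average of $\partial_u\Delta/t$ tends to zero for almost every $u$. It is uniformly bounded on $[\delta,1/\delta]$, and dominated convergence yields
$$\int_t^{t+1}\big[\Delta(1/\delta,t')-\Delta(\delta,t')\big]\,dt'=o(t). \tag{20}$$

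For the shallow slope $\delta$, the profile $\bar p^\delta$ lies below a translate of the ramp with top height $t+\delta L$. Thus
$$\Delta(\delta,t)\le\int_t^{t+\delta L}\sum_j\rho_j\,dt',$$
where $\rho_j$ refers to the ramp with top height $t'$. For large fixed $\tau$, the slices of height at least $\tau$ contribute at most $C\delta L$, by (17).

For the other slices, replace the ramp by the smaller profile equal to $\min\{\tau,(t'-\delta j)^+\}$ for $j\ge(t-\tau)/\delta$, and zero elsewhere. This increases their $\rho_j$. By (10), their sum is now the $t'$-derivative of the information of this smaller profile. The profile has height at most $\tau$ and occupies at most $L+\tau/\delta+1$ slices, so (11) applies:
$$\Delta(\delta,t)\le L(\eta+C\delta+o(1)). \tag{21}$$

Combine (19)–(21) and let $\delta\to0$. For some $t'\in[t,t+1]$ we obtain
$$I_{L+1}(t')-I_1(t')\le L(\eta+o(1)).$$
Keep only every $M$th slice and return to the grid, at a cost of $cL/M+C$ per site. This gives
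$$H\big(X_M(B),\dots,X_L(B)\mid X_0(B)\big)\le|B|\,\frac LM\,(M\eta+c+o(1)).$$
The left side is a sum of $L/M$ decreasing increments of block entropies. By stationarity, the last of them equals the left side of (9). This proves (9).

Our second goal is to pass from the long memory in (9) to the two slices in (6). Fix $M$ and a small $\gamma>0$, and put
$$s=\lfloor\gamma t\rfloor,\qquad t_0=t-s,\qquad L=M\Big\lfloor\frac s{2\kappa M}\Big\rfloor,\qquad N=q|B|.$$
Choose a coarse grid of mesh $e^{-t_0}$ such that $x_0(0)$ is within $e^{-s/2-t_0}$ of a wall with probability at most $2qe^{-s/2}$. Averaging over offsets shows that one exists.

Let $Z_0$ consist of the cells $X_j^{t_0}(B_j)$ for $j=0,M,\dots,L$, and of the labels $b_i(j)$ for $i\in B_{j+1}$, $0\le j<Ms$. Let $Z_M$ be its translate by $M$ time steps. Then
$$H\big(Z_0\mid X_0^t(B)\big)=o(|B|),\qquad H(Z_0\mid Z_M)\le|B|\,(M\eta+c+o(1)). \tag{22}$$

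For the first estimate, reveal the labels in order of time. Given $X_0^t(B)$ and the earlier labels, $x(j)|_{B_j}$ is known to accuracy $e^{\kappa j-t}\le e^{-t/2}$. So all labels together cost $O(Ms\,t^{-2}\ln t)$ per site. For $j\le L$ the accuracy is at least as good as $e^{-s/2-t_0}$, so each coarse cell has exponentially small conditional entropy, by Fano's inequality.

For the second estimate, the only parts of $Z_0$ missing from $Z_M$ are $X_0^{t_0}(B)$ and the labels at times below $M$. Given these cells, those labels cost $o(|B|)$. The cells in $B_L$ are covered by (9), applied to $B_L$ and $t_0$. On the shell $B'=B\setminus B_L$, stationarity and (8) give
$$H\big(X_0^{t_0}(B')\mid X_M^{t_0}(B')\big)=H\big(X_M^{t_0}(B')\mid X_0^{t_0}(B')\big)=o(|B|).$$

We now add to $Z_0$ the fine information which will matter in the future. Let $J_k$ be the Jacobian from time $kM$ on $B_{kM}$ to time $(k+1)M$ on $B_{(k+1)M}$. For a horizon $\ell$, put $P_k=J_{\ell-1}\cdots J_k$, $P_\ell=1$ and $G_\ell=\sum_{k=0}^\ell P_kP_k^*$. Define
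$$Q_\ell(y)=\min\Big\{\sum_{k=0}^\ell|v_k|^2:\ \sum_{k=0}^\ell P_kv_k=P_0y\Big\}=y^*P_0^*G_\ell^{-1}P_0\,y .$$
This is the minimal control energy of linear systems theory. It measures the effort needed to cancel the perturbation $y$. We identify quadratic forms with their matrices.

The definition as a minimum gives $1\ge Q_\ell\ge Q_{\ell+1}$. Restricting the controls shows that $Q_\ell(y)$ does not increase when both $B$ and $y$ are restricted to some $B_j$. Write $Q_\ell^+$ for the form started at time $M$ on $B$, and $Q_\ell'$ for the form started at time $M$ on $B_M$. Choosing $v_0=0$, and restricting the controls, we get respectively
$$Q_\ell(y)\le Q'_{\ell-1}(J_0y),\qquad Q'_\ell(y|_{B_M})\le Q^+_\ell(y). \tag{23}$$

The numbers $\frac12\langle\ln\det(Q_\ell+e^{-2s})\rangle$ decrease with $\ell$ and lie between $-sN$ and $N$. We can therefore fix $1\le\ell\le s$ such that
$$\tfrac12\Big\langle\ln\frac{\det(Q_{\ell-1}+e^{-2s})}{\det(Q_\ell+e^{-2s})}\Big\rangle\le2N. \tag{24}$$
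Let $y_j$ be $e^t$ times the displacement of $x(j)|_B$ from the corner of its coarse cell, so that $|y_j|_\infty\le e^s$. Define
$$U_0=[Q_\ell^{1/2}y_0],\qquad W_0=(Z_0,U_0),$$
and let $U_M$ and $W_M$ be their translates by $M$ steps.

Compare a reference history $x$ with another history $\tilde x$ having the same $Z_0$, and put $w_j=e^t(\tilde x(j)-x(j))|_B$. For $j\le Ms$ the two histories differ on $B_j$ by at most $e^{\kappa j-t_0}$. Since $G_k\ge1$, their matrices $Q_k$, $k\le s$, differ in norm by at most $e^{CMs-\alpha t_0}$. Recall that $\|Q^{1/2}-\tilde Q^{1/2}\|\le\|Q-\tilde Q\|^{1/2}$. For small $\gamma$ and large $t$, the square roots therefore differ by at most $e^{-s}$. Also, the Taylor remainder in $w_M|_{B_M}$ is at most $e^{CM+s-\alpha t_0}\le1$ per component. Hence
$$|\tilde U_0-U_0-Q_\ell^{1/2}w_0|\le2\sqrt N,\qquad\big|w_M|_{B_M}-J_0w_0\big|\le\sqrt N. \tag{25}$$
The first bound also holds for the horizon $\ell-1$, and at time $M$ if the histories share $Z_M$.

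We use these bounds through a counting rule. Let $U$ be an integer vector with at most $N$ components. Suppose that each reference history determines a positive definite form $F$ on $\mathbb R^N$ and a matrix $\Theta$. Suppose further that every history with the same discrete data $\mathcal D$ has a vector $w$ with $F(w)\le cN$ and $|\tilde U-U-\Theta w|^2\le cN$. Then
$$H(U\mid\mathcal D)\le\tfrac12\Big\langle\ln\frac{\det(F+\Theta^*\Theta)}{\det F}\Big\rangle+cN. \tag{26}$$

To see this, take a maximal subset of $\{F\le cN\}$ which is $\sqrt N$-separated in the norm of $F+\Theta^*\Theta$. Comparing volumes, it has at most $e^{cN}(\det(F+\Theta^*\Theta)/\det F)^{1/2}$ points. Each point accounts for the values of $\tilde U$ in a Euclidean ball of radius $c\sqrt N$, and such a ball contains at most $e^{cN}$ integer points. This count holds for every reference history, so its logarithm may be averaged.

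We apply the rule to three conditional entropies. First, $F=1$ and $\Theta=Q_\ell^{1/2}$, together with (22), give
$$H\big(W_0\mid X_0^t(B)\big)\le cN. \tag{27}$$

Second, condition on $Z_0$ and $W_M$. By (25), the form $F=Q_\ell^++e^{-2s}$ satisfies $F(w_M)\le cN$. By (24), (26) and $Q^+_\ell\le Q^+_{\ell-1}$, revealing $[(Q^+_{\ell-1})^{1/2}y_M]$ costs at most $cN$. Once it is revealed, $Q_{\ell-1}^+(w_M)\le cN$. Then (23) and (25) give $Q_\ell(w_0)\le cN$, so $U_0$ has at most $e^{cN}$ possible values. Since $W_0$ and $W_M$ have equal entropy, we may reverse the direction of prediction and use (22):
$$H(W_M\mid W_0)=H(W_0\mid W_M)\le|B|\,(M\eta+c+o(1)). \tag{28}$$

Third, condition on $X_0^t(B)$, $W_0$ and $W_M$. By (23) and (25), the form $F=1+J_0^*Q'_\ell J_0$ satisfies $F(w_0)\le cN$. Take $\Theta=J_0$ and note that $F+J_0^*J_0\le2(1+J_0^*J_0)$. This gives
$$H\big(X_M^t(B_M)\mid X_0^t(B),W_0,W_M\big)\le|B|\,(\lambda_M+c+o(1))-a(\ell,B), \tag{29}$$
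where $a(\ell,B)=\frac12\langle\ln\det(1+J_0^*Q'_\ell J_0)\rangle$.

It remains to bound $a(\ell,B)$ from below. It lies between $0$ and $N(\kappa M+1)$, and it does not increase when $\ell$ grows or $B$ is replaced by $B_j$. For any horizon $k$, add the terms of $G_k$ one at a time, starting from $P_kP_k^*=1$. Sylvester's determinant identity and stationarity give
$$\tfrac12\langle\ln\det G_k\rangle=\sum_{i=0}^{k-1}a(k-1-i,B_{iM})\le k\,a(\ell,B)+\ell N(\kappa M+1).$$
On the other hand $G_k\ge1+P_0P_0^*$. Since the limits in (4) are infima, the left side is at least $|B_{kM}|\,kM\Lambda$. Choose $k$ with $t\ll k\ll n$, which (3) permits. Since $\ell\le s$, we obtain
$$a(\ell,B)\ge|B|\,(M\Lambda-o(1)). \tag{30}$$

By the chain rule, $H(X_M^t(B_M)\mid X_0^t(B))$ is at most the sum of (27), (28) and (29). The sites in $B\setminus B_M$ cost $O(Mtn^{d-1})=o(|B|)$. With (30), this proves part (a).

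For part (b), take $m$ to be a fixed multiple of $M$. Dropping conditions and using stationarity, we have
$$m\,h_p(m,n,\epsilon)\le H\big(X_1^t(B),\dots,X_m^t(B)\mid X_0^t(B)\big).$$
Fix a large $r$ and first reveal the finer cells $X_j^{t+r}(B)$ at $j=0,M,\dots,m$. This costs at most $c(r+1)|B|+(m/M)\,g(M,n,e^{-r}\epsilon)$. The labels and the boundary sites then cost $o(|B|)$.

Every other variable is now known to accuracy $e^{\kappa M-r}\epsilon$. By (5) and Fano's inequality, its cell has conditional entropy at most $\theta_M(r)+o(1)$, where $\theta_M(r)\to0$ as $r\to\infty$. Part (a) then gives
$$\limsup\frac{h_p(m,n,\epsilon)}{|B|}\le\eta+\Big(\frac{\lambda_M}M-\Lambda\Big)+\frac cM+\theta_M(r)+\frac{c(r+1)}m .$$
Let $m$, $r$ and $M$ tend to infinity, in this order. Since $h_p$ decreases with $m$, this proves (7). The same argument covers the one-sided pyramids used in [3] for unidirectional coupling.

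In practice one counts neighbours instead of cells, and [3] points out that the entropy inequalities are then lost. Part (a) survives if the logarithm is taken before averaging over reference points, as proposed in [2]. For a vector $v$ with $k$ components and an independent copy $v'$, put
$$\hat H(v)=-\big\langle\ln\Pr\{|v'-v|_\infty\le\epsilon\mid v\}\big\rangle .$$
The ball about $v$ contains the cell of $v$ and is covered by $3^k$ neighbouring cells. By Jensen's inequality, the grid entropy of $v$ therefore lies between $\hat H(v)$ and $\hat H(v)+k\ln3$. Thus the estimate
$$\frac{\hat H\big(x(0)|_B,\,x(M)|_B\big)-\hat H\big(x(0)|_B\big)}{M|B|}$$
obeys (6) with a further error $c/M$ on each side. It converges to $\eta$ under (3) followed by $M\to\infty$. We make no such claim for the order-two correlation entropy.

Finally, we show that the condition on the width cannot be weakened. Take $d=1$, the tent map $f(x)=1-2|x-\frac12|$, and two variables per site:
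$$x_i(j+1)=f(x_i(j)),\qquad y_i(j+1)=f(y_{i+1}(j)).$$
These are two copies of the unidirectional model of [3], with nonlinear coupling of strength $0$ and $1$.

Let $\sigma(i,j)$ be independent fair bits. Give $x_i(j)$ the itinerary $(\sigma(i,j+l))_{l\ge0}$ and $y_i(j)$ the itinerary $(\sigma(i-l,j+l))_{l\ge0}$, both with respect to the two halves of $[0,1]$. This defines a stationary law on histories which is isomorphic to the field of bits, so $\eta=\ln2$. Each variable is uniformly distributed, so (2) and (5) hold.

A dyadic cell of length $2^{-k}$ records the first $k$ symbols of an itinerary. The top row of the pyramid, at time $0$, therefore records $\sigma(i,l)$ and $\sigma(i-l,l)$ for $1\le i\le n$ and $0\le l<k$. The bits with $l<k-1$ are already recorded in the preceding row. Those with $l=k-1$ are independent of all preceding rows. Counting them gives, for every $m\ge1$,
$$\frac{h_p(m,n,2^{-k})}n=\Big(1+\min\Big\{1,\frac{k-1}n\Big\}\Big)\,\eta . \tag{31}$$
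As $k\to\infty$, this tends to $\eta$ if and only if $n/k\to\infty$. At any fixed width, the plateau on dyadic scales lies at $2\eta$, however deep the pyramid is.

In summary, the pyramid bound of [3] becomes an equality in the limit of windows which are wide compared with $|\ln\epsilon|$, and the depth needed for a given accuracy does not grow with the resolution. In narrower windows even a perfect plateau can overestimate the entropy density. These statements concern exact distributions. They give no rate in $\epsilon$ and no bound on the amount of data needed.
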